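\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thm.iff}{Theorem \ref{thm.iff}}
\newtheorem*{thm.anti}{Theorem \ref{thm.antichain}}
\newtheorem*{thm.L}{Theorem \ref{thm.L}}
\newtheorem*{thm.global}{Theorem \ref{thm.global}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\RO}{RO}
\newcommand{\om}{\omega}
\newcommand{\re}{\upharpoonright}
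\newcommand{\fin}{\mathrm{fin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Isbell's problem over all cardinals]{Isbell's problem over all cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isbell's problem at a cardinal $\kappa$ asks for the number of cofinal types of
uniform ultrafilters over $\kappa$. For uncountable $\kappa=2^{<\kappa}$, we prove
in \textsf{ZFC} that every regular ultrafilter over $\kappa$ has the maximum cofinal
type if and only if $\cf(\kappa)>\om$. We then solve the problem in $L$ at every
uncountable cardinal: the number of types is $1$ if $\cf(\kappa)>\om$, and
$2^{2^\kappa}$ otherwise. Finally, we present a model in which there is a single type
over every infinite cardinal except the singular strong limits of countable
cofinality. None of these exceptions can be removed.
\end{abstract}

\maketitle

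\section{Introduction}

The subject of this article is the number of cofinal types of uniform ultrafilters
over an arbitrary infinite cardinal. This number has been investigated over $\om$,
over $\om_1$ and, for complete ultrafilters, over measurable cardinals. Here we treat
all cardinals at once. In the absence of large cardinals, and under \textsf{GCH}, the
answer turns out to be governed by the cofinality of the cardinal.

For directed sets $P$ and $Q$, call a map $g:P\to Q$ \emph{unbounded} if it carries
unbounded sets to unbounded sets. If such a map exists, then $P$ is \emph{Tukey
reducible} to $Q$, written $P\le_T Q$. The classes of the induced equivalence
$\equiv_T$ are the \emph{Tukey types}, or \emph{cofinal types} \cite{Tukey}. An
ultrafilter is a directed set under $\supseteq$. Every ultrafilter $U$ over $\kappa$
satisfies $U\le_T[2^\kappa]^{<\om}$, and we call $U$ \emph{Tukey-top} if
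$U\equiv_T[2^\kappa]^{<\om}$. Isbell \cite{Isbell} and Juh\'asz \cite{Juhasz} showed
that Tukey-top ultrafilters exist over every infinite cardinal, and Isbell asked how
many types of nonprincipal ultrafilters there are over $\om$. By \emph{Isbell's
problem at $\kappa$} we mean the same question for uniform ultrafilters over $\kappa$.
The closest earlier work concerns three kinds of cardinals.
\begin{enumerate}
\item Over $\om$, Milovich \cite{Milovich} obtained a non-top ultrafilter from
$\Diamond$, and Dobrinen and Todorcevic \cite{DT} showed that $p$-points are not top.
Cancino-Manr\'iquez and Zapletal \cite{CZ} proved it consistent that all nonprincipal
ultrafilters are top.
\item Over a measurable cardinal $\kappa$, Benhamou and Dobrinen \cite{BD} developed
the theory of $\kappa$-complete ultrafilters, and identified maximality among them
with the failure of Galvin's property. For countably complete ultrafilters over other
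cardinals, see \cite{BG,BW}.
\item Over $\om_1$, Benhamou, Moore and Serafin \cite{BMS} proved that the problem is
independent, relative to large cardinals. All uniform ultrafilters over $\om_1$ are
top after adding enough Cohen reals, in the model of \cite{CZ}, and in a \textsf{GCH}
model of Prikry \cite{Prikry}. On the other hand, Laver's nonregular ultrafilter
\cite{Laver} is not top. Their paper also has consistency results at larger cardinals.
\end{enumerate}
Our contribution is a criterion for being top which is provable in \textsf{ZFC} and
applies uniformly to successor, inaccessible and singular cardinals, together with a
construction showing that it fails as badly as possible in countable cofinality.

\subsection{Regularity and the Galvin property}

Following \cite{BD}, we write $\Gal(U,\om,\lambda)$ if for every sequence
$\la A_x\mid x<\lambda\ra$ of members of $U$ there is an infinite $I\subseteq\lambda$
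with $\bigcap_{x\in I}A_x\in U$. An ultrafilter over $\kappa$ is top exactly when
$\Gal(U,\om,2^\kappa)$ fails. This family of properties was studied in the 1970s by
Kanamori \cite{Kanamori}, under the name \emph{cohesiveness}, and by Taylor
\cite{Taylor}, in connection with the following classical notion.

\begin{definition}
An ultrafilter $U$ over a set of size $\kappa$ is \emph{regular} if there is a
sequence $\la E_\alpha\mid\alpha<\kappa\ra$ of members of $U$ which is
\emph{point-finite}, i.e.\ each point lies in $E_\alpha$ for only finitely many
$\alpha$.
\end{definition}

By definition, a regular ultrafilter over $\kappa$ fails $\Gal(U,\om,\kappa)$. The
issue is whether $\kappa$ can be raised to $2^\kappa$. Over $\om$ it cannot: under
\textsf{CH} there are $p$-points, and they are regular but not top.

\subsection{Main results}

Our first theorem says that the behavior of $\om$ is caused by its cofinality. Its
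forward direction is proved in Section 4 and its converse in Section 3.

\begin{thm.iff}
Let $\kappa$ be an uncountable cardinal with $2^{<\kappa}=\kappa$. Then all regular
ultrafilters over $\kappa$ are Tukey-top if and only if $\cf(\kappa)>\om$.
\end{thm.iff}

Thus \textsf{CH}, which produces non-top ultrafilters over $\om$, makes every regular
ultrafilter over $\om_1$ top. In \textsf{ZFC} alone, every regular ultrafilter over
$\beth_{\om_1}$ is top, while some regular ultrafilter over $\beth_\om$ is not. It
also follows that, under \textsf{CH}, a non-top uniform ultrafilter over $\om_1$
requires large cardinals (Corollary \ref{cor.strength}). This answers the first part
of \cite[Question 7.6]{BMS} in the presence of \textsf{CH}.

Section 5 shows that in countable cofinality there can be as many types as there are
ultrafilters.

\begin{thm.anti}
Let $\kappa$ be a singular strong limit cardinal of countable cofinality, and assume
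$2^\kappa=\kappa^+$ and $\square_\kappa$. Then there are $2^{2^\kappa}$ pairwise
Tukey-incomparable regular ultrafilters over $\kappa$.
\end{thm.anti}

In Section 6 we combine these results with Donder's theorem on the regularity of
ultrafilters \cite{Donder}, and obtain a complete solution in the constructible
universe.

\begin{thm.L}
Assume $V=L$, and let $\kappa$ be uncountable. The number of Tukey types of uniform
ultrafilters over $\kappa$ is $1$ if $\cf(\kappa)>\om$, and $2^{2^\kappa}$ if
$\cf(\kappa)=\om$.
\end{thm.L}

At singular strong limit cardinals this dichotomy needs only the absence of an inner
model with a measurable cardinal (Theorem \ref{thm.singular}). So there, in contrast
with $\om$, no set forcing over $L$ can change the answer.

Our last theorem extends the result of Cancino-Manr\'iquez and Zapletal from $\om$ to
every cardinal that Theorem \ref{thm.iff} does not exclude.

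\begin{thm.global}
If \textsf{ZFC} is consistent, then so is the following statement. For every infinite
cardinal $\kappa$, all uniform ultrafilters over $\kappa$ are Tukey-top, unless
$\kappa$ is a singular strong limit cardinal of countable cofinality, in which case
they have $2^{2^\kappa}$ Tukey types.
\end{thm.global}

\section{Definitions and preliminaries}

An ultrafilter over a set of size $\kappa$ is \emph{uniform} if all its members have
size $\kappa$. Regular ultrafilters are uniform, since a member of $U$ must meet each
of the $\kappa$ sets of a point-finite sequence. We use ``almost all $n$'' for ``all
but finitely many $n<\om$''. If $C$ is a club in $\delta$, then $\acc(C)$ is its set
of limit points below $\delta$.

\subsection{The maximum Tukey type}

A subset of an ultrafilter $U$ is bounded if and only if its intersection belongs to
$U$. We use the following standard criterion; compare \cite{Isbell,DT,BD}.

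\begin{fact}\label{fact.top}
For an ultrafilter $U$ and an infinite cardinal $\lambda$, we have
$[\lambda]^{<\om}\le_T U$ if and only if $\neg\Gal(U,\om,\lambda)$.
\end{fact}

\begin{proof}
If $\la A_x\mid x<\lambda\ra$ witnesses $\neg\Gal(U,\om,\lambda)$, then
$F\mapsto\bigcap_{x\in F}A_x$ is an unbounded map, because an unbounded subset of
$[\lambda]^{<\om}$ has infinite union. Conversely, if $g:[\lambda]^{<\om}\to U$ is
unbounded, then $\la g(\{x\})\mid x<\lambda\ra$ is a witness.
\end{proof}

Recall also that if $f_*(U)=\{B\mid f^{-1}[B]\in U\}$ is a Rudin--Keisler image of
$U$, then $f_*(U)\le_T U$.

\subsection{Squares, diamonds and the core model}

For singular $\kappa$, the principle $\square_\kappa$ \cite{Jensen} is equivalent to
the existence of a sequence $\la C_\delta\mid\delta<\kappa^+\text{ limit}\ra$ such
that $C_\delta$ is a club in $\delta$, $\otp(C_\delta)<\kappa$, and
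$C_\gamma=C_\delta\cap\gamma$ whenever $\gamma\in\acc(C_\delta)$. By Shelah
\cite{Shelah}, $2^\kappa=\kappa^+$ implies $\Diamond(\kappa^+)$ for every uncountable
$\kappa$.

The next two theorems are used only in Section 6. We write $K$ for the Dodd--Jensen
core model, which equals $L$ when $0^\#$ does not exist.

\begin{theorem}[Donder \cite{Donder}]\label{thm.Donder}
Assume that there is no inner model with a measurable cardinal, and let $\kappa$ be
uncountable. If $\kappa$ is singular, or if $(\kappa^+)^K=\kappa^+$, then every
uniform ultrafilter over $\kappa$ is regular.
\end{theorem}

\begin{theorem}[\cite{DJ,Welch,SS}]\label{thm.covering}
Assume that there is no inner model with a measurable cardinal.
\begin{enumerate}
\item If $\kappa$ is a singular strong limit cardinal, then $2^\kappa=\kappa^+$ and
$\square_\kappa$ holds.
\item If $\kappa$ is weakly compact, then $(\kappa^+)^K=\kappa^+$.
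\end{enumerate}
\end{theorem}

\section{Regular ultrafilters and the maximum Tukey class}

The witnesses to maximality will be indexed by the branches of a tree. Branches of
$2^{<\kappa}$ are a familiar source of large families; see \cite[Section 3]{BMS} for
their use in computing the type of $\om^{\om_1}$. What we need in addition is that a
regular ultrafilter can split all infinite sets of branches simultaneously. This rests
on a finite observation.

\begin{lemma}\label{lem.nodes}
Let $a_1,\dots,a_m$ be infinite subsets of a tree, each contained in a single level.
Then there are nodes $s^0_k,s^1_k\in a_k$ $(1\le k\le m)$ such that these $2m$ nodes
are distinct and pairwise incomparable.
\end{lemma}

\begin{proof}
Renumber the sets so that their levels are non-increasing, and choose the nodes in
this order. When we reach $a_k$, each node chosen so far lies at or above the level of
$a_k$, so it is comparable with at most one member of $a_k$. This excludes only
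finitely many members of $a_k$, and we take two of the others.
\end{proof}

\begin{theorem}\label{thm.split}
Suppose that $\kappa^\om=\kappa$ and $U$ is a regular ultrafilter over $\kappa$. Let
$T$ be a tree with $|T|\le\kappa$ whose height has uncountable cofinality, and let
$\mathcal B$ be an infinite set of cofinal branches of $T$. Then there are colorings
$c_i:\mathcal B\to2$ $(i<\kappa)$ such that for every infinite
$Y\subseteq\mathcal B$,
\[
\{i<\kappa\mid c_i\text{ is not constant on }Y\}\in U.
\]
Consequently, $[\mathcal B]^{<\om}\le_T U$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the collection of countably infinite subsets of $T$ that are
contained in a single level. Since $|\mathcal A|\le\kappa^\om=\kappa$, regularity
gives a point-finite sequence $\la E_a\mid a\in\mathcal A\ra$ of members of $U$. For
$i<\kappa$, apply Lemma \ref{lem.nodes} to the finite set
$\mathcal A_i=\{a\mid i\in E_a\}$, obtaining distinct and pairwise incomparable nodes
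$s^0_{i,a},s^1_{i,a}\in a$ for $a\in\mathcal A_i$. Define
\[
c_i(x)=1\iff x\text{ passes through }s^1_{i,a}\text{ for some }a\in\mathcal A_i.
\]
By incomparability, a branch through any $s^0_{i,a}$ receives color $0$.

Let $Y\subseteq\mathcal B$ be infinite; we may assume it is countable. Two distinct
branches differ at all sufficiently high levels, and the height of $T$ has uncountable
cofinality. Hence there is a level at which the members of $Y$ pass through pairwise
distinct nodes. These nodes form a set $a\in\mathcal A$. For every $i\in E_a$, one
member of $Y$ passes through $s^0_{i,a}$ and another through $s^1_{i,a}$. So $c_i$ is
not constant on $Y$.

For the last assertion, given $x\in\mathcal B$ let $\varepsilon(x)<2$ be such that
$A_x:=\{i\mid c_i(x)=\varepsilon(x)\}\in U$. Choose $\mathcal B'\subseteq\mathcal B$
of size $|\mathcal B|$ on which $\varepsilon$ is constant. If $Y\subseteq\mathcal B'$
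is infinite, then $c_i$ is constant on $Y$ for each $i\in\bigcap_{x\in Y}A_x$, so this
intersection is not in $U$. Now apply Fact \ref{fact.top}.
\end{proof}

\begin{corollary}\label{cor.nu}
Suppose that $\kappa^\om=\kappa$, and let $\nu$ be the least cardinal with
$2^\nu>\kappa$. Then $[2^\nu]^{<\om}\le_T U$ for every regular ultrafilter $U$ over
$\kappa$. In particular $[\kappa^+]^{<\om}\le_T U$, and $U$ is Tukey-top if
$2^\nu=2^\kappa$.
\end{corollary}

\begin{proof}
We have $\nu\le\kappa$ and $2^{<\nu}\le\kappa$. If $\cf(\nu)=\om$, then
$2^\nu\le(2^{<\nu})^\om\le\kappa$, a contradiction. So Theorem \ref{thm.split} applies
to the full binary tree of height $\nu$.
\end{proof}

\begin{corollary}\label{cor.top}
If $2^{<\kappa}=\kappa$ and $\cf(\kappa)>\om$, then every regular ultrafilter over
$\kappa$ is Tukey-top.
\end{corollary}

\begin{proof}
Every countable subset of $\kappa$ is bounded, so
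$\kappa^\om\le\kappa\cdot2^{<\kappa}=\kappa$. Moreover, $\nu=\kappa$ in Corollary
\ref{cor.nu}.
\end{proof}

\section{Convergent sequences and closed reductions}

Throughout this section and the next, $\kappa$ is a singular strong limit cardinal of
countable cofinality. Fix an increasing sequence $\la\lambda_n\mid n<\om\ra$ of
uncountable regular cardinals with supremum $\kappa$, and a nonprincipal ultrafilter
$W$ over $\om$. We regard $W$ also as an ultrafilter on the algebra $P(\om)/\fin$, and
write $[a]$ for the class of $a\subseteq\om$ in that algebra.

We introduce a class of ultrafilters which includes certain sums $\sum_WD_n$ and
behaves like the class of $p$-points over $\om$. Its members look like sums on any
countably many sets, but need not be sums.

\subsection{Ultrafilters that depend locally on a parameter}

Let $X_n=\{n\}\times{}^{\lambda_n}2\times\lambda_n$ and $X=\bigcup_{n<\om}X_n$. Since
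$\kappa$ is a strong limit, $|X|=\kappa$.

\begin{lemma}\label{lem.local}
For each $n$ there are ultrafilters $D_n(t)$ over $X_n$, indexed by
$t\in{}^{\lambda_n}2$, and sets $Z_{n,\alpha},E_{n,\alpha}\subseteq X_n$
$(\alpha<\lambda_n)$ with the following properties.
\begin{enumerate}
\item For every $Z\subseteq X_n$ there is $\alpha<\lambda_n$ such that the truth value
of $Z\in D_n(t)$ depends only on $t\re\alpha$.
\item $Z_{n,\alpha}\in D_n(t)$ if and only if $t(\alpha)=1$.
\item The sequence $\la E_{n,\alpha}\mid\alpha<\lambda_n\ra$ is point-finite, and its
terms belong to every $D_n(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $C={}^{\lambda_n}2$ as a compact group under coordinatewise addition modulo $2$,
and let $\RO(C)$ be its complete Boolean algebra of regular open sets. By Sikorski's
extension theorem \cite{Sikorski}, there is a Boolean homomorphism $h:P(C)\to\RO(C)$
which is the identity on clopen sets. Fix an ultrafilter $\mathcal G$ on $\RO(C)$
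containing all clopen neighborhoods of $0$. Fix also a regular ultrafilter $R$ over
$\lambda_n$, with point-finite sequence $\la R_\alpha\mid\alpha<\lambda_n\ra$. For
$Z\subseteq X_n$ let
\[
Z^*=\{x\in C\mid\{\beta\mid(n,x,\beta)\in Z\}\in R\},
\]
and put $Z\in D_n(t)$ if and only if $h(Z^*)+t\in\mathcal G$. The map $Z\mapsto Z^*$
is a Boolean homomorphism, and translation by $t$ is an automorphism of $\RO(C)$.
Hence $D_n(t)$ is an ultrafilter.

For (1), let $O=h(Z^*)$ and take a maximal disjoint family of basic clopen subsets of
$O$. The family is countable because $C$ is ccc, and $O$ is the interior of the
closure of its union. As $\lambda_n$ is regular and uncountable, the coordinates used
by the family lie below some $\alpha<\lambda_n$. If $t\re\alpha=t'\re\alpha$, then
translation by $t+t'$ fixes each member of the family. It therefore fixes $O$, and so
$O+t=O+t'$.

For (2), let $Z_{n,\alpha}=\{(n,x,\beta)\in X_n\mid x(\alpha)=1\}$. Then
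$h(Z_{n,\alpha}^*)+t$ is the clopen set $\{x\mid x(\alpha)\ne t(\alpha)\}$, which
contains $0$ exactly when $t(\alpha)=1$. For (3), let
$E_{n,\alpha}=\{(n,x,\beta)\in X_n\mid\beta\in R_\alpha\}$.
\end{proof}

Let $\mathbb P=\prod_{n<\om}{}^{<\lambda_n}2$. We say that $q\in\mathbb P$
\emph{extends} $p\in\mathbb P$ if $p(n)\subseteq q(n)$ for almost all $n$. For
$Z\subseteq X$ let
\[
S_p(Z)=\{n<\om\mid Z\cap X_n\in D_n(t)\text{ for all }t\supseteq p(n)\}.
\]
We say that $p$ \emph{decides} $Z$ if $S_p(Z)\cup S_p(X\setminus Z)$ is cofinite, and
in that case we put $w_p(Z)=[S_p(Z)]$. If $q$ extends $p$, then
$S_p(Z)\setminus S_q(Z)$ is finite for every $Z$. Hence $q$ decides every set that $p$
decides, with the same value. By Lemma \ref{lem.local}(1),
\begin{equation}\label{eq.decide}
\parbox{0.85\textwidth}{for every $Z\subseteq X$ there is $f\in\prod_n\lambda_n$ such
that $Z$ is decided by any $p$ with $\dom(p(n))\ge f(n)$ for all $n$.}
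\end{equation}

\begin{definition}
A set $G\subseteq\mathbb P$ is \emph{deciding} if every subset of $X$ is decided by
some member of $G$, and any countably many members of $G$ have a common extension in
$G$. For such $G$, let $w_G(Z)=w_p(Z)$, where $p\in G$ decides $Z$, and let
\[
U_G=\{Z\subseteq X\mid w_G(Z)\in W\}.
\]
\end{definition}

\begin{example}\label{ex.zero}
The set of all $p$ such that each $p(n)$ is constantly $0$ is deciding, by
\eqref{eq.decide} and the regularity of the $\lambda_n$. Its ultrafilter is the sum
$\sum_WD_n(0)$.
\end{example}

\begin{proposition}\label{prop.regular}
If $G$ is deciding, then $U_G$ is a regular ultrafilter over $X$.
\end{proposition}

\begin{proof}
Given finitely many subsets of $X$, take $p\in G$ deciding them all, and any
$t_n\in{}^{\lambda_n}2$ with $t_n\supseteq p(n)$. For each of these sets $Z$ we have
$w_G(Z)=[\{n\mid Z\cap X_n\in D_n(t_n)\}]$. Hence $w_G:P(X)\to P(\om)/\fin$ is a
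Boolean homomorphism, and $U_G$ is an ultrafilter. For $\alpha<\kappa$, the set
$E_\alpha=\bigcup\{E_{n,\alpha}\mid\lambda_n>\alpha\}$ belongs to $U_G$, and
$\la E_\alpha\mid\alpha<\kappa\ra$ is point-finite by Lemma \ref{lem.local}(3).
\end{proof}

\subsection{Bounded subsequences}

Give $P(X)=\prod_nP(X_n)$ the product of the discrete topologies. Thus $A_k\to A$
means that for every $n$, we have $A_k\cap X_n=A\cap X_n$ for almost all $k$. This
space is metrizable, and it has a base of size $\kappa$ because $\kappa$ is a strong
limit. The next lemma adapts the proof from \cite{DT} that $p$-points are basic.

\begin{lemma}\label{lem.basic}
Let $G$ be deciding. Suppose that $A\in U_G$, $A_k\to A$, and $w_G(A_k)=w_G(A)$ for
all $k<\om$. Then there is an infinite $I\subseteq\om$ such that
$\bigcap_{k\in I}A_k\in U_G$.
\end{lemma}

\begin{proof}
Take $p\in G$ deciding $A$ and all the $A_k$, and let $a=S_p(A)\in W$. Choose natural
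numbers $\ell_k\to\infty$ such that $A_k\cap X_n=A\cap X_n$ for $n<\ell_k$. Since
$[S_p(A_k)]=[a]$, there is $m_k\ge\ell_k$ with $a\setminus m_k\subseteq S_p(A_k)$.
Writing $J_k=[\ell_k,m_k)$, we get $a\setminus J_k\subseteq S_p(A_k)$.

Pass to an infinite set of indices on which the intervals $J_k$ are pairwise disjoint,
and split it into two infinite parts. For at least one part $I$ we have
$\bigcup_{k\in I}J_k\notin W$, so that $a':=a\setminus\bigcup_{k\in I}J_k\in W$.

Let $B=A\cap\bigcap_{k\in I}A_k$ and $n\in a'$. Then $B\cap X_n$ is the intersection
of $A\cap X_n$ with the finitely many sets $A_k\cap X_n$ for which $k\in I$ and
$\ell_k\le n$. Each of these sets belongs to $D_n(t)$ for all $t\supseteq p(n)$. Hence
$a'\subseteq S_p(B)$. Taking $q\in G$ which extends $p$ and decides $B$, we see that
$w_G(B)\ge[a']$. So $B\in U_G$.
\end{proof}

\begin{theorem}\label{thm.nontop}
If $G$ is deciding, then $\Gal(U_G,\om,\kappa^+)$ holds. In particular, $U_G$ is not
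Tukey-top.
\end{theorem}

\begin{proof}
Consider a sequence of $\kappa^+$ members of $U_G$. If some set occurs infinitely
often, we are done. Otherwise, since $2^\om<\kappa$, the sequence contains a family
$\mathcal F$ of $\kappa^+$ distinct sets on which $w_G$ is constant. At most $\kappa$
points of $\mathcal F$ are isolated in $\mathcal F$. So some sequence of distinct
members of $\mathcal F$ converges to a member of $\mathcal F$, and Lemma
\ref{lem.basic} applies.
\end{proof}

For the next statement only, we drop the standing assumption on $\kappa$.

\begin{theorem}\label{thm.iff}
Let $\kappa$ be an uncountable cardinal with $2^{<\kappa}=\kappa$. Then all regular
ultrafilters over $\kappa$ are Tukey-top if and only if $\cf(\kappa)>\om$.
\end{theorem}

\begin{proof}
If $\cf(\kappa)>\om$, use Corollary \ref{cor.top}. If $\cf(\kappa)=\om$, then by
K\"onig's theorem $2^\mu\ne\kappa$ for all $\mu$, so $\kappa$ is a strong limit.
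Example \ref{ex.zero}, Proposition \ref{prop.regular} and Theorem \ref{thm.nontop} now
give a regular ultrafilter which is not top.
\end{proof}

\subsection{Closed reductions}

A priori there are $2^{2^\kappa}$ candidates for a Tukey reduction between two
ultrafilters over $\kappa$, too many to diagonalize against. We replace them by
$2^\kappa$ closed sets. The idea of controlling a reduction by convergent sequences
comes from the theory of basic orders of Solecki and Todorcevic \cite{ST}. The next
lemma plays the role that continuous cofinal maps play in \cite{DT,BD}.

Let $\mathbb Y=P(X)\times P(X)\times P(\om)/\fin$, where the last factor is discrete.
This space is metrizable with a base of size $\kappa$, so it has at most $2^\kappa$
closed subsets.

\begin{lemma}\label{lem.closed}
Let $G$ be deciding, and let $U'$ be an ultrafilter over $X$ with $U'\le_TU_G$. Then
there is a closed set $\Gamma\subseteq\mathbb Y$ such that for all $B\subseteq X$,
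\[
B\in U'\iff\exists A\in U_G\ \big((B,A,w_G(A))\in\Gamma\big).
\]
\end{lemma}

\begin{proof}
Let $g:U'\to U_G$ be unbounded, and let $\Gamma$ be the closure of
\[
\{(B,g(B),w_G(g(B)))\mid B\in U'\}.
\]
The implication from left to right is clear. Suppose that $A\in U_G$ and
$(B,A,w_G(A))\in\Gamma$. There are $B_k\in U'$ such that $B_k\to B$, $g(B_k)\to A$,
and $w_G(g(B_k))=w_G(A)$ for all $k$. By Lemma \ref{lem.basic}, the set
$\{g(B_k)\mid k\in I\}$ is bounded in $U_G$ for some infinite $I$. Since $g$ is an
unbounded map, $\bigcap_{k\in I}B_k\in U'$. This intersection is contained in $B$,
because $B_k\to B$. Hence $B\in U'$.
\end{proof}

\section{Incomparable ultrafilters in countable cofinality}

We now build a tree of members of $\mathbb P$ whose branches are deciding sets. The
square sequence carries the construction through limit stages, in the way familiar
from strategic closure arguments, and the diamond sequence anticipates the closed
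reductions.

\begin{theorem}\label{thm.antichain}
Let $\kappa$ be a singular strong limit cardinal of countable cofinality, and assume
$2^\kappa=\kappa^+$ and $\square_\kappa$. Then there are $2^{2^\kappa}$ pairwise
Tukey-incomparable regular ultrafilters over $\kappa$.
\end{theorem}

\begin{proof}
Fix a square sequence $\la C_\delta\ra$ as in Section 2. Using $2^\kappa=\kappa^+$,
enumerate $\prod_n\lambda_n$ as $\la f_\xi\mid\xi<\kappa^+\ra$, and the closed subsets
of $\mathbb Y$ as $\la\Gamma_\gamma\mid\gamma<\kappa^+\ra$. By $\Diamond(\kappa^+)$
there are $\sigma_\xi,\tau_\xi\in{}^\xi2$ and $\gamma_\xi<\kappa^+$, for
$\xi<\kappa^+$, such that for all $\eta,\zeta\in{}^{\kappa^+}2$ and $\gamma<\kappa^+$,
the equality
\[
(\sigma_\xi,\tau_\xi,\gamma_\xi)=(\eta\re\xi,\zeta\re\xi,\gamma)
\]
holds for unboundedly many $\xi$.

By recursion on the length of $\rho\in{}^{<\kappa^+}2$, we define $p_\rho\in\mathbb P$
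so that:
\begin{enumerate}
\item if $\rho'\subseteq\rho$, then $p_\rho$ extends $p_{\rho'}$;
\item if $\rho$ has length $\xi+1$, then $\dom(p_\rho(n))\ge f_\xi(n)$ for all $n$;
\item if $\rho$ has limit length $\delta$, $\beta\in\acc(C_\delta)$ and
$\lambda_n>\otp(C_\delta)$, then $p_{\rho\re\beta}(n)\subseteq p_\rho(n)$.
\end{enumerate}
Start with $p_\emptyset(n)=\emptyset$ for all $n$.

\smallskip
\emph{Limit stages.} Let $\rho$ have limit length $\delta$. If $\beta<\beta'$ are in
$\acc(C_\delta)$, then $\beta\in\acc(C_{\beta'})$ and
$\otp(C_{\beta'})<\otp(C_\delta)$. So by (3) at earlier stages, whenever
$\lambda_n>\otp(C_\delta)$,
\begin{equation}\label{eq.chain}
\la p_{\rho\re\beta}(n)\mid\beta\in\acc(C_\delta)\ra\text{ is increasing under
inclusion.}
\end{equation}

Suppose first that $\acc(C_\delta)$ is unbounded in $\delta$. For $n$ with
$\lambda_n>\otp(C_\delta)$, let $p_\rho(n)$ be the union of the chain in
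\eqref{eq.chain}. It has length less than $\lambda_n$, since $\lambda_n$ is regular.
For the finitely many remaining $n$, let $p_\rho(n)=\emptyset$. Then (1) and (3) hold.

Otherwise $\cf(\delta)=\om$. Let $\delta_0=\max(\acc(C_\delta))$, or $\delta_0=0$ if
this set is empty, and continue to an increasing sequence $\la\delta_k\mid k<\om\ra$
cofinal in $\delta$. By (1), we can choose $0=n_0<n_1<\cdots$ such that
$p_{\rho\re\delta_k}(n)\subseteq p_{\rho\re\delta_{k+1}}(n)$ for all $n\ge n_{k+1}$.
Put
\[
p_\rho(n)=p_{\rho\re\delta_k}(n)\quad\text{for }n_k\le n<n_{k+1}.
\]
Then $p_{\rho\re\delta_k}(n)\subseteq p_\rho(n)$ for all $k$ and all $n\ge n_k$, which
gives (1). The case $k=0$, together with \eqref{eq.chain}, gives (3).

\smallskip
\emph{Successor stages.} Suppose that $p_\rho$ is defined for all $\rho\in{}^\xi2$. We
first choose extensions $p'_\rho$ of the $p_\rho$, with $p'_\rho=p_\rho$ unless stated
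otherwise. If $\sigma_\xi\ne\tau_\xi$, let $\alpha_n=\dom(p_{\tau_\xi}(n))$ and
$B_\xi=\bigcup_nZ_{n,\alpha_n}$, and consider the following statement.
\begin{itemize}
\item[$(*)_\xi$] There are an extension $r$ of $p_{\sigma_\xi}$ and a set
$A\subseteq X$ decided by $r$, such that $w_r(A)\in W$ and
$(B_\xi,A,w_r(A))\in\Gamma_{\gamma_\xi}$.
\end{itemize}
If $(*)_\xi$ holds, let $p'_{\sigma_\xi}$ be such an $r$, and let
$p'_{\tau_\xi}(n)=p_{\tau_\xi}(n)^\frown0$ for all $n$. If $(*)_\xi$ fails, let
$p'_{\tau_\xi}(n)=p_{\tau_\xi}(n)^\frown1$ for all $n$. Finally, for every
$\rho\in{}^\xi2$ and $i<2$, obtain $p_{\rho^\frown i}(n)$ by appending $f_\xi(n)$
zeros to $p'_\rho(n)$. This completes the recursion.

\smallskip
For $\eta\in{}^{\kappa^+}2$ let $G_\eta=\{p_{\eta\re\xi}\mid\xi<\kappa^+\}$. By (1),
(2) and \eqref{eq.decide}, this set is deciding. So $U_\eta:=U_{G_\eta}$ is a regular
ultrafilter, by Proposition \ref{prop.regular}.

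Let $\eta\ne\zeta$, and suppose toward a contradiction that $U_\zeta\le_TU_\eta$. By
Lemma \ref{lem.closed}, there is $\gamma$ such that for all $B\subseteq X$,
\begin{equation}\label{eq.red}
B\in U_\zeta\iff\exists A\in U_\eta\ \big((B,A,w_{G_\eta}(A))\in\Gamma_\gamma\big).
\end{equation}
Pick $\xi$ with $\sigma_\xi=\eta\re\xi\ne\zeta\re\xi=\tau_\xi$ and
$\gamma_\xi=\gamma$.

Suppose that $(*)_\xi$ holds, with witnesses $r=p'_{\sigma_\xi}$ and $A$. Since
$p_{\eta\re(\xi+1)}$ extends $r$, we have $w_{G_\eta}(A)=w_r(A)\in W$. So
$B_\xi\in U_\zeta$ by \eqref{eq.red}. But $p_{\zeta\re(\xi+1)}(n)$ takes the value $0$
at $\alpha_n$ for all $n$, so $B_\xi\notin U_\zeta$ by Lemma \ref{lem.local}(2).

Suppose that $(*)_\xi$ fails. Then $p_{\zeta\re(\xi+1)}(n)$ takes the value $1$ at
$\alpha_n$ for all $n$, so $B_\xi\in U_\zeta$. Let $A\in U_\eta$ be given by
\eqref{eq.red}, and let $r\in G_\eta$ extend $p_{\eta\re\xi}$ and decide $A$. Then $r$
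and $A$ witness $(*)_\xi$.

Both cases are contradictory. Hence the $2^{\kappa^+}=2^{2^\kappa}$ ultrafilters
$U_\eta$ are pairwise incomparable, and a bijection between $X$ and $\kappa$ transfers
them to $\kappa$.
\end{proof}

\section{Models of the Tukey order}

From now on $\kappa$ is again an arbitrary infinite cardinal. We begin with the
constructible universe.

\begin{theorem}\label{thm.L}
Assume $V=L$, and let $\kappa$ be uncountable. The number of Tukey types of uniform
ultrafilters over $\kappa$ is $1$ if $\cf(\kappa)>\om$, and $2^{2^\kappa}$ if
$\cf(\kappa)=\om$.
\end{theorem}

\begin{proof}
By \textsf{GCH} we have $2^{<\kappa}=\kappa$, and by Theorem \ref{thm.Donder} every
uniform ultrafilter over $\kappa$ is regular. If $\cf(\kappa)>\om$, they are all top
by Corollary \ref{cor.top}. If $\cf(\kappa)=\om$, then $\square_\kappa$ holds
\cite{Jensen} and Theorem \ref{thm.antichain} applies. There cannot be more than
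$2^{2^\kappa}$ types, since that is the number of ultrafilters.
\end{proof}

\begin{remark}
The case $\kappa=\om_1$ can also be derived from the partition principle of
\cite{Prikry}, which Jensen showed to hold in $L$. The argument above uses nothing
about $L$ in that case beyond \textsf{CH} and regularity.
\end{remark}

At singular strong limits, no assumption on cardinal arithmetic is needed.

\begin{theorem}\label{thm.singular}
Assume that there is no inner model with a measurable cardinal, and let $\kappa$ be a
singular strong limit cardinal. If $\cf(\kappa)>\om$, then every uniform ultrafilter
over $\kappa$ is Tukey-top. If $\cf(\kappa)=\om$, then there are $2^{2^\kappa}$
pairwise Tukey-incomparable uniform ultrafilters over $\kappa$.
\end{theorem}

\begin{proof}
The first case follows from Theorem \ref{thm.Donder} and Corollary \ref{cor.top}. The
second follows from Theorems \ref{thm.covering}(1) and \ref{thm.antichain}.
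\end{proof}

A normal measure is never top in our sense, since its countable subsets are bounded.
The next corollary shows that, at $\om_1$ under \textsf{CH} and at weakly compact
cardinals, measurability is needed for non-top uniform ultrafilters to exist at all.

\begin{corollary}\label{cor.strength}
\begin{enumerate}
\item If \textsf{CH} holds and some uniform ultrafilter over $\om_1$ is not Tukey-top,
then there is an inner model with a measurable cardinal.
\item The existence of a weakly compact cardinal carrying a non-top uniform
ultrafilter is equiconsistent with the existence of a measurable cardinal.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases, Corollary \ref{cor.top} shows that a non-top uniform ultrafilter is
nonregular. By Deiser and Donder \cite{DD}, a nonregular uniform ultrafilter over
$\om_1$ yields an inner model with a measurable cardinal. Over a weakly compact
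cardinal the same conclusion follows from Theorems \ref{thm.Donder} and
\ref{thm.covering}(2). The converse in (2) is witnessed by a normal measure.
\end{proof}

To include $\om$, we use the forcing behind \cite[Theorem 1.2]{CZ}, with the continuum
taken to be $\aleph_2$. It consists of an $\om_2$-iteration of Sacks forcing, followed
by a suborder of a countable support product.

\begin{theorem}[Cancino-Manr\'iquez and Zapletal \cite{CZ}]\label{thm.CZ}
Assume $V=L$. There is an $\om_1$-preserving, $\aleph_2$-cc poset of size $\aleph_2$
which forces that $2^{\aleph_0}=\aleph_2$ and that every nonprincipal ultrafilter over
$\om$ is Tukey-top.
\end{theorem}

\begin{theorem}\label{thm.global}
If \textsf{ZFC} is consistent, then so is the following statement. For every infinite
cardinal $\kappa$, all uniform ultrafilters over $\kappa$ are Tukey-top, unless
$\kappa$ is a singular strong limit cardinal of countable cofinality, in which case
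they have $2^{2^\kappa}$ Tukey types.
\end{theorem}

\begin{proof}
Work in an extension of $L$ given by Theorem \ref{thm.CZ}. Cardinals and cofinalities
are preserved, $0^\#$ does not exist, and $K=L$. Counting names shows that
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and that $2^\mu=\mu^+$ for all $\mu\ge\aleph_2$.

The case $\kappa=\om$ is Theorem \ref{thm.CZ}. For $\kappa=\om_1$ the conclusion is
noted in \cite{BMS}: a uniform ultrafilter $U$ over $\om_1$ is countably incomplete,
so it has a nonprincipal Rudin--Keisler image over $\om$, and therefore
\[
[2^{\aleph_1}]^{<\om}=[2^{\aleph_0}]^{<\om}\le_TU.
\]
Now let $\kappa\ge\aleph_2$. Then $2^{<\kappa}=\kappa$ and $(\kappa^+)^K=\kappa^+$. If
$\cf(\kappa)>\om$, all uniform ultrafilters over $\kappa$ are top by Theorem
\ref{thm.Donder} and Corollary \ref{cor.top}. If $\cf(\kappa)=\om$, then $\kappa$ is a
singular strong limit and Theorem \ref{thm.singular} applies.
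\end{proof}

By Theorem \ref{thm.iff}, no model of \textsf{ZFC} has a single type at any of the
exceptional cardinals of Theorem \ref{thm.global}.

\section{Open problems and further directions}

Over $\beth_\om$ we obtained two Tukey types in \textsf{ZFC}, but our construction of
incomparable types uses $\square_\kappa$ and $2^\kappa=\kappa^+$. We have not been
able to remove these hypotheses. By Theorem \ref{thm.singular}, a negative answer to
either part of the following question would require large cardinals.

\begin{question}
Does \textsf{ZFC} prove that there are more than two Tukey types of uniform
ultrafilters over $\beth_\om$? Does it prove that there are two Tukey-incomparable
uniform ultrafilters over $\beth_\om$?
\end{question}

Theorem \ref{thm.split} produces only as many sets as a tree of size $\kappa$ has
branches. This is the reason for the arithmetic hypothesis in the last clause of
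Corollary \ref{cor.nu}.

\begin{question}
If $\kappa^\om=\kappa$, is every regular ultrafilter over $\kappa$ Tukey-top?
\end{question}

Finally, we have shown that regularity is sufficient for maximality, and one would
like to know whether it is necessary.

\begin{question}
Assume \textsf{GCH}. Is every Tukey-top uniform ultrafilter over $\om_1$ regular?
\end{question}

\end{document}
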